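\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\iGamma}{\mathit\Gamma}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\DD}{\mathbb D}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\Gal}{\mathrm{Gal}}

\begin{document}
\title[CENTRAL PERIODS AND CYCLIC ISOGENIES]
{Central periods on $\iGamma_0(p^n)$ and linear bounds for cyclic
isogenies of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G18; Secondary 11F25, 11F67, 11G05}
\keywords{Modular curves, periods of cusp forms, Hecke operators,
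isogenies, points of low degree}

\begin{abstract}
Let $p$ be $2$, $3$, $5$ or $7$. Let $I_p(d)$ be the largest power of
$p$ that occurs as the degree of a cyclic isogeny of an elliptic curve
without complex multiplication over a number field of degree $d$. We
prove that $6d/(p+1)<I_p(d)\le 10^6\,d\,d_p$, where $d_p$ is the
$p$-part of $d$, and that the factor $d_p$ can be omitted when $d$ is
odd. Thus $I_p(d)$ has exact order of magnitude $d$ when $d$ is odd or
prime to $p$. No assumption is made on the ramification of the field or
on the reduction of the curve. The bounds come from a description of the
points on $X_0(p^n)$ whose degree is less than a fixed fraction of the
gonality. This description rests on the nonvanishing of central periods
of newforms on $\iGamma_0(p^n)$.
\end{abstract}

\maketitle

\section{Introduction}
Let $p$ be a prime and let $K$ be a number field. A basic problem on the
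modular curves $X_0(p^n)$ is to decide how large $p^n$ can be if an
elliptic curve over $K$ without complex multiplication (CM) has a
$K$-rational cyclic isogeny of degree $p^n$. Manin \cite{Ma} showed that
there is a bound depending on $p$ and $K$. For $K=\QQ$ all degrees of
cyclic isogenies are known by the work of Mazur \cite{Mz} and Kenku
\cite{Ke}. The uniform open image theorem of Cadoret and Tamagawa
\cite{CT} gives a bound depending only on $p$ and $d=[K:\QQ]$, but it
relies on the theorems of Faltings and says nothing about the growth in
$d$. Since the genus of $X_0(p^n)$ is $O(p^n)$, the best one can hope
for is a bound linear in $d$.

The purpose of this article is to prove such a bound for $p\le7$, for
all fields whose degree is odd or is not highly divisible by $p$. The
link with modular forms is the central period
$$
  r_0(f)=\int_0^{i\infty}f(z)\,dz=\frac{i}{2\pi}L(f,1)
$$
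of a newform $f$ of weight $2$. If it is not zero, the abelian variety
$A_f$ attached to $f$ has only finitely many rational points \cite{KL}.
Merel \cite{Me} and Parent \cite{Pa} used this fact to bound torsion
points. Their argument requires a point that reduces to cusps at a small
prime, and an isogeny, unlike a torsion point of large order, does not
force this to happen.

Our starting point is the question of which periods determine a cusp
form. Fukuhara and Yang \cite{FY} answered it for $\iGamma_0(2)$ by
giving bases that consist of period kernels, and Wang \cite{Wa} has
recently treated other levels. As pointed out in \cite{FY}, at large
level the period kernels are too few to span. One can still ask what
they generate under the Hecke operators, and this is a question about
the periods of individual eigenforms. In level one, Jin \cite{Ji} has
shown by a congruence modulo $2$ that the central period of an eigenform
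vanishes only when the functional equation forces it to. We need the
corresponding fact for weight $2$ and level $p^n$ with $p\le7$. We derive
it from congruences for $p$-adic logarithms of Heegner points. This
method is due to Kriz and Li \cite{KrL}, following Bertolini, Darmon and
Prasanna \cite{BDP}, and we include the argument because $p$ divides our
level to a high power.

Because this nonvanishing has no exceptions, there is a correspondence on
$X_0(p^n)$, of degree independent of $n$, that sends every rational
divisor to a principal one. By Abramovich's gonality bound \cite{Ab}, it
must send a rational divisor of degree at most a small multiple of $p^n$
to zero. (Hecke operators, rank zero and gonality are combined in a
similar way on $X_1(p)$ by Derickx, Kamienny, Stein and Stoll
\cite{DKSS}.) We then read the resulting identity on the tree of
$p$-isogenies. It says that either the degree of the point drops by a
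factor $p$ when the level is lowered, or some Galois automorphism
reverses the middle part of the isogeny. The second alternative cannot
occur twice in a row, and the bounds follow by induction.

We do not obtain a linear bound in all cases. Our proof of nonvanishing
covers only $p\le7$, although the geometric argument is valid for every
$p$. Moreover, when $d$ is even our bound contains the $p$-part of $d$ as
an extra factor. Removing it would settle a question on normalizers of
non-split Cartan subgroups, as we explain at the end of the next section.

\section{Definitions and statements of results}
Throughout, $p$ is a prime and $\Qbar$ is embedded in $\CC$ and in
$\Qbar_p$. We write $X_n=X_0(p^n)$ for the modular curve over $\QQ$,
$J_n$ for its Jacobian, and $w$ for the Fricke involution of any of these
curves. The degree of $x\in X_n(\Qbar)$ is $\deg x=[\QQ(x):\QQ]$, and
conjugate always means conjugate under $\Gal(\Qbar/\QQ)$. For a positive
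integer $d$, we let $d_p$ be the largest power of $p$ dividing $d$.

\begin{defn}\label{defn1}
\begin{enumerate}
\item A \emph{non-CM point} of $X_n$ is a point of $X_n(\Qbar)$ given by
a pair $(E,C)$, where $E$ is an elliptic curve with
$\mathrm{End}_{\Qbar}(E)=\ZZ$ and $C$ is a cyclic subgroup of order $p^n$.
\item The degeneracy maps $\alpha,\beta:X_n\to X_{n-1}$ are
$$
  \alpha(E,C)=(E,pC),\qquad \beta(E,C)=(E/C[p],\,C/C[p]).
$$
\item With $\ell$ the least odd prime different from $p$, we put
$$
  \kappa_p=\frac{6400\,(\ell+1)\,p\,(p-1)^2}{7(p+1)}.
$$
\end{enumerate}
\end{defn}

The maps $\alpha$, $\beta$ and $w$ are defined over $\QQ$, and $\alpha$
and $\beta$ have degree $p$ for $n\ge2$. The first values of $\kappa_p$
satisfy
\begin{equation}\label{eq:kappa}
  \kappa_2<2439,\qquad \kappa_3<16458,\qquad \kappa_5<48762,\qquad
  \kappa_7=115200.
\end{equation}

We first record the input from modular forms.

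\begin{prop}\label{prop:period}
Let $p\le7$, and let $f$ be a newform of weight $2$ on $\iGamma_0(p^n)$
with $f|_w=-f$. Then $r_0(f)\ne0$.
\end{prop}

Our first theorem describes the points of low degree. It holds for any
prime $p$, and for $p\le7$ its hypothesis on periods is supplied by
Proposition \ref{prop:period}.

\begin{thm}\label{thm:points}
Let $n\ge3$, and suppose that $r_0(f)\ne0$ for every newform $f$ of
weight $2$ on $\iGamma_0(p^n)$ with $f|_w=-f$. Let $x$ be a non-CM point
of $X_n$ with $\deg x<p^n/\kappa_p$. Then at least one of the following
holds:
\begin{enumerate}
\item[(i)] $\deg x=p\deg\alpha(x)$ or $\deg x=p\deg\beta(x)$;
\item[(ii)] the point $y=\alpha(\beta(x))$ of $X_{n-2}$ is conjugate to
$w(y)$.
\end{enumerate}
\end{thm}

From this we deduce our main result. We say that a number field $K$ has
a \emph{quadratic step} if there are subfields $L'\subset L\subset K$ with
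$[L:L']=2$. Fields of odd degree have none, nor do fields of degree at
least $3$ without proper subfields other than $\QQ$.

\begin{thm}\label{thm:main}
Let $p\le7$, let $K$ be a number field of degree $d$, and let $E$ be an
elliptic curve over $K$ without CM. If $E$ has a $K$-rational cyclic
isogeny of degree $p^n$, then
\begin{equation}\label{eq:main1}
  p^n\le p\,\kappa_p\,d\,d_p .
\end{equation}
If $K$ has no quadratic step, in particular if $d$ is odd, then
\begin{equation}\label{eq:main2}
  p^n\le\kappa_p\,d .
\end{equation}
\end{thm}

Let $I_p(d)$ be the largest $p^n$ that occurs in this theorem as $E$ and
$K$ vary with $[K:\QQ]=d$. The linear growth cannot be improved along any
sequence of degrees.

\begin{cor}\label{cor:order}
For $p\le7$ and every $d\ge1$ we have
$$
  \frac{6d}{p+1}<I_p(d)\le
  \begin{cases}
    \kappa_p\,d, &\text{if $d$ is odd},\\
    p\,\kappa_p\,d\,d_p, &\text{if $d$ is even}.
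  \end{cases}
$$
In particular $I_p(d)\asymp d$ when $d$ is odd or prime to $p$. If
$h(d)\to\infty$, however slowly, then $I_p(d)\le d\,h(d)$ for all $d$
outside a set of density zero.
\end{cor}

\noindent{\bf Examples.}
\begin{enumerate}
\item A point of odd degree at most $2^n/2439$ on $X_0(2^n)$ is a cusp or
a CM point. On the other hand, $X_0(2^n)$ has infinitely many non-CM
points of each degree $d\ge2^n/4$; see the proof of Corollary
\ref{cor:order}.
\item A point of degree $d$ on $X_0^+(p^n)=X_n/w$ lifts to a point of
$X_n$ whose degree divides $2d$. Hence for $p\le7$ it is a cusp or a CM
point as soon as $p^n>4p\kappa_p\,d\,d_p$.
\item CM curves have to be excluded. A curve with CM by the maximal order
of $K=\QQ(\sqrt{-7})$ has a $K$-rational cyclic isogeny of degree $2^n$
for every $n$.
\end{enumerate}
\medskip

\noindent{\bf Remark.} Suppose that $E$ has no CM and is defined over a
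field of degree $e$, and that Galois acts on $E[p^m]$ through the
normalizer of a non-split Cartan subgroup. Over an extension of degree at
most $2(p+1)p^{m-1}$ the action is by scalars. Two cyclic subgroups $C$,
$C'$ that generate $E[p^m]$ then give a rational cyclic isogeny
$E/C\to E/C'$ of degree $p^{2m}$. So a linear bound for all number fields
would imply $e\gg p^m$. We do not know how to prove this.

\section{Proof of Proposition \ref{prop:period}}\label{sect:period}
Let $f=\sum a_mq^m$ be a normalized newform of weight $2$ on
$\iGamma_0(p^n)$ with $p\le7$. Since $X_0(p)$ has genus $0$, we have
$n\ge2$, and therefore $a_m=0$ whenever $p\mid m$ \cite{AL}. Thus
$$
  F=\sum_{p\nmid m}\frac{a_m}{m}q^m
$$
has $p$-integral coefficients. We will identify $F$ with an abelian
logarithm and compute its reduction.

There is exactly one supersingular $j$-invariant in characteristic $p$.
It is the reduction of $j_0=0$ if $p\le5$, and of $j_0=1728$ if $p=7$.
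Put $t=1/(j-j_0)$, so that $t=\Delta/E_4^3$ in the first case and
$t=\Delta/E_6^2$ in the second. In both cases
\begin{equation}\label{eq:t}
  t\in q+q^2\ZZ[[q]],\qquad t\equiv\Delta\pmod p.
\end{equation}
The closed $p$-adic disc $\DD=\{|t|\le1\}$ consists of the cusp and the
points of ordinary or multiplicative reduction. Over it, the kernel of
$p^n$ in the formal group is a cyclic subgroup of order $p^n$, the
canonical subgroup. It defines a rigid analytic section
$$
  s:\DD\to X_n,\qquad s(0)=\infty,
$$
of the map to the $j$-line; see \cite[Chapter 3]{Ka1} and
\cite[Chapter 13]{KM}. On the Tate curve this subgroup is $\mu_{p^n}$, so
$s$ preserves $q$-expansions.

Let $L$ be a finite extension of $\QQ_p$ that contains the $a_m$ and over
which $J_n$ has semistable reduction. Let $\cO$ be its ring of integers
and $\varpi$ a uniformizer. We write $\cO\langle t\rangle$ and
$L\langle t\rangle$ for the rings of power series whose coefficients tend
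to $0$. The differential $\omega_f=f\,dq/q$ extends to an invariant
differential on $J_n$. Pairing it with the $p$-adic logarithm of $J_n$
gives a homomorphism
$$
  \log_f:J_n(\Qbar_p)\to\Qbar_p,\qquad
  \log_f\circ\,T_m=a_m\log_f\quad(p\nmid m).
$$

\begin{lem}\label{lem:log}
As a power series in $t$, the series $F$ lies in $\cO\langle t\rangle$,
and
$$
  \log_f([s(z)-\infty])=F(z)\qquad(z\in\DD(\Qbar_p)).
$$
\end{lem}

\begin{proof}
The formal completion of the N\'eron model of $J_n$ over $\cO$ has the
N\'eron mapping property for smooth formal schemes \cite[\S6]{BS}. So the
map $z\mapsto[s(z)-\infty]$ extends to
$\mathrm{Spf}\,\cO\langle t\rangle$. Its reduction is a morphism from the
affine line to a semi-abelian variety that sends $0$ to $0$, and such a
morphism is constant. Hence, in coordinates on the formal group, the map
is given by elements of $\varpi\cO\langle t\rangle$. The formal logarithm
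converges on the polydisc of radius $|\varpi|$. Therefore
$\lambda(z)=\log_f([s(z)-\infty])$ is given by an element of
$L\langle t\rangle$.

Now $d\lambda=s^*\omega_f$ and $\lambda(0)=0$, so the $q$-expansion of
$\lambda$ is $F$. Finally $F\in\cO[[q]]=\cO[[t]]$ by \eqref{eq:t}.
\end{proof}

\begin{lem}\label{lem:red}
The reduction of $F$ modulo $\varpi$ is one of the following polynomials:
$$
\begin{array}{ll}
  t, & \text{if }p=2,3,\\
  t,\quad t+3t^2, & \text{if }p=5,\\
  t,\quad t+t^2,\quad t+t^2+5t^3+3t^4, & \text{if }p=7.
\end{array}
$$
\end{lem}

\begin{proof}
The semisimple mod $p$ Galois representation attached to $f$ is
unramified outside $p$, and its determinant is the mod $p$ cyclotomic
character $\chi$. It is reducible over $\overline{\FF}_p$. For $p=2$ this
is a theorem of Tate \cite{Ta}. For odd $p$, an irreducible
representation of this kind would have a twist arising from a cusp form
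on $\SL_2(\ZZ)$ of weight at most $p+1\le8$ \cite{Kh}, and there is no
such form. So the representation is $\chi^a\oplus\chi^b$ with
$a+b\equiv1\pmod{p-1}$, and
$$
  \frac{a_m}m\equiv\sum_{uv=m}u^{a-1}v^{b-1}\pmod\varpi
  \qquad(p\nmid m).
$$
The pair $\{a,b\}=\{0,1\}$ gives $m\sigma_1(m)$ for $p=2,3$, gives
$m^3\sigma_1(m)$ for $p=5$, and gives $m^5\sigma_1(m)$ for $p=7$. The
only other pair for $p=5$ is $\{2,3\}$, which gives $m\sigma_1(m)$. The
other pairs for $p=7$ are $\{2,5\}$ and $\{3,4\}$, which give
$m\sigma_3(m)$ and $m^2\sigma_1(m)$. All these expressions vanish modulo
$p$ when $p\mid m$. The lemma now follows from Lemma A in Appendix A and
from \eqref{eq:t}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:period}]
Let $M$ be the imaginary quadratic field in the table below. It has class
number one and odd discriminant, and $p$ splits in it. Let $E$ be a curve
with CM by the maximal order of $M$. The last column lists the values at
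$t(E)$ of the polynomials of Lemma \ref{lem:red}, modulo $p$.
$$
\begin{array}{c|c|c|c|l}
  p & M & j(E) & t(E)\bmod p & \text{values}\\ \hline
  2 & \QQ(\sqrt{-7})  & -15^3 & 1 & 1\\
  3 & \QQ(\sqrt{-11}) & -32^3 & 1 & 1\\
  5 & \QQ(\sqrt{-19}) & -96^3 & 4 & 4,\ 2\\
  7 & \QQ(\sqrt{-19}) & -96^3 & 4 & 4,\ 6,\ 2
\end{array}
$$
None of the values is zero, so $F(t(E))$ is a unit.

The canonical subgroup of $E$ is $E[\mathfrak p^n]$ for a prime
$\mathfrak p$ of $M$ above $p$. Hence $s(t(E))$ is a Heegner point of
$X_n$, and it is defined over $M$. Put $P=[s(t(E))-\infty]\in J_n(M)$. By
Lemma \ref{lem:log} we have $\log_f(P)\ne0$. The linear extension of
$\log_f$ to $J_n(M)\otimes\Qbar$ vanishes on every eigenspace of the
operators $T_m$, $p\nmid m$, except that of $f$. So the $f$-component
$P_f$ of $P$ is not zero.

Let $\varepsilon$ be the quadratic character of $M$. By the theorem of
Gross and Zagier \cite[Theorem I.6.3]{GZ}, the product
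$L(f,s)L(f\otimes\varepsilon,s)$ vanishes at $s=1$, and its derivative
there is a non-zero multiple of the N\'eron--Tate height of $P_f$. The
zero is therefore simple, and $L(f,s)$ vanishes to order at most $1$ at
$s=1$. If $f|_w=-f$, this order is even, and so $L(f,1)\ne0$.
\end{proof}

\section{Proof of Theorem \ref{thm:points}}\label{sect:points}
Consider the graph whose vertices are the isomorphism classes of elliptic
curves over $\Qbar$ without CM, two vertices being joined when there is
an isogeny of degree $p$ between them. Two isogenous curves without CM
are related by a cyclic isogeny that is unique up to sign. Hence each
component of the graph is a $(p+1)$-regular tree. The group
$\Gal(\Qbar/\QQ)$ acts on the graph with finite orbits.

Setting $E_i=E/C[p^i]$, we identify the non-CM points $(E,C)$ of $X_n$
with the paths
$$
  (E_0,E_1,\ldots,E_n)
$$
without backtracking. The map $\alpha$ deletes the last vertex, $\beta$
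deletes the first, and $w$ reverses the path.

Let $\mathcal D$ be the free abelian group on the non-CM points of $X_n$.
For $\phi\in\mathcal D$, let $\|\phi\|$ be the sum of the absolute values
of its coefficients. On $\mathcal D$ we define
$$
  A=\alpha^*\alpha_*,\qquad B=\beta^*\beta_*,\qquad
  \Pi=(p-A)(p-B),\qquad \eta=T_\ell-\ell-1,
$$
with $\ell$ as in Definition \ref{defn1}. Thus $A$ replaces a path by the
sum of the $p$ paths that differ from it at most in the last vertex, and
$B$ does the same at the first vertex. For $n\ge3$ these two choices are
independent, so $AB=BA$. We also have $wAw=B$, $\alpha_*A=p\alpha_*$ and
$\beta_*B=p\beta_*$. It follows that
\begin{equation}\label{eq:Pi}
  \alpha_*\Pi=0,\qquad \beta_*\Pi=0,\qquad w\Pi=\Pi w .
\end{equation}
Since a path $x$ is itself one of the terms of $Ax$ and of $Bx$, we have
\begin{equation}\label{eq:norm}
  \|\Pi\phi\|\le4(p-1)^2\|\phi\|,\qquad
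  \|\eta\phi\|\le2(\ell+1)\|\phi\| .
\end{equation}

\begin{lem}\label{lem:principal}
Under the hypothesis on periods in Theorem \ref{thm:points}, the divisor
$\eta(1-w)\Pi D$ is principal for every Galois invariant
$D\in\mathcal D$.
\end{lem}

\begin{proof}
Put $\phi=(1-w)\Pi D$. By \eqref{eq:Pi}, its class $c\in J_n(\QQ)$ lies
in the group scheme
$$
  G=\ker\alpha_*\cap\ker\beta_*\cap\ker(1+w)\subset J_n .
$$
The oldforms of level $p^n$ are spanned by the images of $\alpha^*$ and
$\beta^*$. So the identity component of $G$ is isogenous over $\QQ$ to a
product of abelian varieties $A_f$, where $f$ is a newform of level $p^n$
with $f|_w=-f$. By hypothesis $L(f,1)\ne0$ for all these $f$, and so each
$A_f(\QQ)$ is finite by the theorem of Kolyvagin and Logach\"ev
\cite{KL}. Hence $G(\QQ)$ is finite, and $c$ is a torsion point.

By the Eichler--Shimura congruence relation, $T_\ell$ acts on
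$J_n(\FF_\ell)$ as multiplication by $\ell+1$. Since $\ell$ is an odd
prime of good reduction, the torsion subgroup of $J_n(\QQ)$ injects into
$J_n(\FF_\ell)$ \cite[Appendix]{Ka2}. Therefore $\eta c=0$.
\end{proof}

\begin{lem}\label{lem:eta}
The operator $\eta$ is injective on $\mathcal D$.
\end{lem}

\begin{proof}
Join two non-CM points of $X_n$ when one occurs in the image of the other
under $T_\ell$. This relation is symmetric, and the components of the
resulting graph are infinite $(\ell+1)$-regular trees. If $\eta\phi=0$,
each coefficient of $\phi$ is the mean of the coefficients at the
neighboring points. A coefficient of largest absolute value is then
shared by all neighbors, and hence by a whole component. As $\phi$ has
finite support, $\phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:points}]
Let $d=\deg x$, and let $D$ be the sum of the $d$ conjugates of $x$. By
Lemma \ref{lem:principal}, $\eta(1-w)\Pi D$ is the divisor of a rational
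function on $X_n$. By \eqref{eq:norm}, the degree of this function is
$$
  \tfrac12\|\eta(1-w)\Pi D\|\le8(\ell+1)(p-1)^2d
  <\frac7{800}(p+1)p^{n-1},
$$
where the last inequality is the assumption $d<p^n/\kappa_p$. Abramovich
\cite[Theorem 0.1]{Ab} proved that a non-constant function on the modular
curve of a congruence subgroup of index $\mu$ in $\mathit{PSL}_2(\ZZ)$
has degree at least $7\mu/800$. Here $\mu=(p+1)p^{n-1}$, so our function
is constant. By Lemma \ref{lem:eta} we obtain the identity of divisors
\begin{equation}\label{eq:identity}
  \Pi D=w\,\Pi D .
\end{equation}

Write $x=(E_0,\ldots,E_n)$, so that $y=(E_1,\ldots,E_{n-1})$. The
operator $\Pi$ changes only the two end vertices of a path. So
$\alpha\circ\beta$ maps the support of the left side of
\eqref{eq:identity} to conjugates of $y$, and the support of the right
side to conjugates of $w(y)$. Suppose that (ii) fails. Then the two
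supports are disjoint, and hence $\Pi D=0$.

The points of $X_n$ above $y$ form a $p\times p$ array, indexed by the
choice $i$ of the first vertex and the choice $k$ of the last. Let
$u(i,k)\in\{0,1\}$ be the coefficient of $D$ at $(i,k)$. The equation
$\Pi D=0$ reads $p^2u=pAu+pBu-ABu$. Here $Au$ depends only on $i$, $Bu$
depends only on $k$, and $ABu$ is constant. Thus
$$
  u(i,k)=u_1(i)+u_2(k)
$$
for some rational-valued functions $u_1$, $u_2$. If neither were
constant, $u$ would take at least three values. So $u$ depends on only
one of the two indices. Since $u=1$ at $x$, all $p$ points of
$\alpha^{-1}(\alpha(x))$, or all $p$ points of $\beta^{-1}(\beta(x))$,
are conjugate to $x$. This gives (i).
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:order}}
Call a non-CM point $x$ of $X_n$, $n\ge3$, \emph{reversible} if it
satisfies (ii) of Theorem \ref{thm:points}.

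\begin{lem}\label{lem:reverse}
Let $x\in X_n(\Qbar)$ be reversible.
\begin{enumerate}
\item The field $\QQ(x)$ has a quadratic step.
\item If $n\ge4$, then $\alpha(x)$ is not reversible.
\end{enumerate}
\end{lem}

\begin{proof}
Write $x=(E_0,\ldots,E_n)$ and $y=(E_1,\ldots,E_{n-1})$, and choose
$\sigma\in\Gal(\Qbar/\QQ)$ with $\sigma(y)=w(y)$. We have $w(y)\ne y$,
because $E_1\ne E_{n-1}$. Since $w$ is an involution defined over $\QQ$,
the automorphism $\sigma$ preserves $\QQ(y)$ and has order $2$ on it. As
$\QQ(y)\subset\QQ(x)$, this proves (1).

Suppose that $\alpha(x)$ is reversible as well, so that some
$\sigma'\in\Gal(\Qbar/\QQ)$ reverses $(E_1,\ldots,E_{n-2})$. The group
generated by $\sigma$ and $\sigma'$ preserves the tree containing $E_1$,
and its orbits are finite. So it fixes a point $o$ of the tree, which is
a vertex or the midpoint of an edge: the center of the subtree spanned by
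an orbit will do. Let $\delta(i)$ be the distance from $o$ to $E_i$. From
$\sigma(E_1)=E_{n-1}$ and $\sigma'(E_1)=E_{n-2}$ we get
$$
  \delta(1)=\delta(n-2)=\delta(n-1).
$$
Along a path without backtracking in a tree, we have $\delta(i)=c+|i-a|$
for some real numbers $a$ and $c$. Such a function takes each value at
most twice. Since $1$, $n-2$ and $n-1$ are distinct, this is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The isogeny defines a non-CM point $x$ of $X_n$ with $\QQ(x)\subset K$.
Since $\deg x$ divides $[K:\QQ]$, it is enough to treat the case
$K=\QQ(x)$, $d=\deg x$. We argue by induction on $n$. Note that
$\kappa_p>p^3$ for $p\le7$, and that Theorem \ref{thm:points} is
available at every level $p^n$ with $n\ge3$, by Proposition
\ref{prop:period}.

We begin with \eqref{eq:main2}. Suppose that $\QQ(x)$ has no quadratic
step and that $p^n>\kappa_pd$. Then $n\ge4$, and $x$ is not reversible by
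Lemma \ref{lem:reverse}(1). By Theorem \ref{thm:points}, one of
$\alpha(x)$ and $\beta(x)$ has degree $d/p$. Its field of definition has
no quadratic step either. The induction hypothesis gives
$p^{n-1}\le\kappa_pd/p$, a contradiction.

We turn to \eqref{eq:main1}. If $p^{n-1}\le\kappa_pd$, there is nothing
to prove. So assume that $d<p^{n-1}/\kappa_p$. Then $n\ge5$, and Theorem
\ref{thm:points} applies both to $x$ and to $\alpha(x)$.

If $x$ is not reversible, there is a non-CM point of $X_{n-1}$ of degree
$d/p$. By induction
$$
  p^{n-1}\le p\,\kappa_p\,\frac dp\cdot\frac{d_p}p,
$$
which implies \eqref{eq:main1}.

If $x$ is reversible, then $\alpha(x)$ is not, by Lemma
\ref{lem:reverse}(2). Hence there is a non-CM point of $X_{n-2}$ of
degree $e=\deg\alpha(x)/p$. Since $\deg\alpha(x)$ divides $d$, the
integer $e$ divides $d/p$. By induction
$$
  p^{n-2}\le p\,\kappa_p\,e\,e_p
  \le p\,\kappa_p\,\frac dp\cdot\frac{d_p}p,
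$$
which is \eqref{eq:main1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:order}]
The upper bounds are contained in Theorem \ref{thm:main}, and
$p\kappa_p<10^6$ by \eqref{eq:kappa}. The last assertion follows from
them, because the integers $d$ with $d_p\ge p^r$ have density $p^{-r}$.

For the lower bound, let $n\ge1$ satisfy $(p+1)p^{n-1}\le6d$. The curve
$X_n$ has at least two cusps, so its genus $g$ is at most
$(p+1)p^{n-1}/12$, and thus $2g\le d$. By the Riemann--Roch theorem there
is a function on $X_n$, defined over $\QQ$, whose divisor of poles is
$d\cdot\infty$. By Hilbert's irreducibility theorem, $X_n$ has infinitely
many points of degree exactly $d$. Only finitely many of them are cusps
or CM points. Each of the others comes from an elliptic curve without CM
and a cyclic isogeny of degree $p^n$, both defined over a field of degree
$d$. Hence $I_p(d)\ge p^n$.

In particular $I_p(d)\ge p^n$ for the least $n\ge0$ with $(p+1)p^n>6d$,
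the case $n=0$ being trivial. This gives $I_p(d)>6d/(p+1)$.
\end{proof}

\medskip
\begin{center}
\bf Appendix A: Congruences for divisor sums
\end{center}
\medskip

Here we verify the identities used in Lemma \ref{lem:red}. Put
$\theta=q\,d/dq$ and $S=\sum_{m\ge1}\sigma_1(m)q^m$.
\medskip

\noindent{\bf Lemma A.} {\it We have
\begin{align*}
  \theta S&\equiv\Delta &&\pmod{30},\\
  \theta^3S&\equiv\Delta+3\Delta^2 &&\pmod5,\\
  \sum_{m\ge1}m\sigma_3(m)q^m&\equiv\Delta &&\pmod7,\\
  \theta^2S&\equiv\Delta+\Delta^2 &&\pmod7,\\
  \theta^5S&\equiv\Delta+\Delta^2+5\Delta^3+3\Delta^4 &&\pmod7.
\end{align*}}

\begin{proof}
The first and third congruences are classical congruences for Ramanujan's
function $\tau(m)$; see \cite{SD}. For the others we use
$1728\Delta=E_4^3-E_6^2$ and Ramanujan's equations
$$
  \theta\Delta=E_2\Delta,\qquad 3\,\theta E_4=E_2E_4-E_6,\qquad
  2\,\theta E_6=E_2E_6-E_4^2 .
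$$

Modulo $5$ we have $E_4\equiv1$ and $E_2\equiv E_6$. Hence
$E_6^2\equiv1+2\Delta$, $\theta E_6\equiv\Delta$ and
$\theta\Delta\equiv E_6\Delta$, so that
$$
  \theta^3S\equiv\theta^2\Delta\equiv\Delta^2+E_6^2\Delta
  \equiv\Delta+3\Delta^2 .
$$

Modulo $7$ we have $E_6\equiv1$ and $E_2\equiv E_4^2$. Hence
$E_4^3\equiv1-\Delta$, $\theta E_4\equiv2\Delta$ and
$\theta\Delta\equiv E_4^2\Delta$. Starting from
$S=(1-E_2)/24\equiv2E_4^2-2$, we find in turn
\begin{align*}
  \theta S&\equiv E_4\Delta, &
  \theta^2S&\equiv\Delta+\Delta^2,\\
  \theta^3S&\equiv E_4^2(\Delta+2\Delta^2), &
  \theta^4S&\equiv E_4(\Delta+4\Delta^3),
\end{align*}
and finally
$$
  \theta^5S\equiv2\Delta(\Delta+4\Delta^3)+(1-\Delta)(\Delta+5\Delta^3)
  \equiv\Delta+\Delta^2+5\Delta^3+3\Delta^4 .
$$
\end{proof}

\end{document}
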